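\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\vare}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\mcC}{{\mathcal C}}
\newcommand{\mcQ}{{\mathcal Q}}

\begin{document}

\title[Higher order differentiability of paths]{Higher order differentiability of paths via a~curvature-weighted length}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For every $n\geq2$ and every normed linear space $X$, we characterize the continuous paths $f:[a,b]\to X$ that are Lebesgue equivalent to an $n$-times differentiable function. Such a characterization was known only for $n=2$ and for $X=\R$. We also characterize the paths that admit a $C^n$, a $C^{m,\alpha}$ or a $C^\infty$ parametrization. The $C^n$ problem for $n\geq3$ was left open by Duda and Zaj\'\i\v{c}ek, even for plane curves. In all cases the derivative of the new parametrization can be made to vanish only at the singular points of the path.
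\end{abstract}

\maketitle

\section{Introduction}

The question of which paths become smooth after a homeomorphic change of variable goes back to Zahorski~\cite{Zah} and Choquet~\cite{Ch}, who answered it for differentiability of the first order. For real functions the higher orders are understood as well. Laczkovich and Preiss~\cite{LP} and Lebedev~\cite{Leb} treated the classes $C^n$ and $C^{m,\alpha}$, and Duda~\cite{D2} treated $n$-times differentiable functions. For vector-valued paths the known results stop at the second order. Duda~\cite{D1} showed that a twice differentiable parametrization exists exactly for the paths that he called $VBG_{1/2}$, and he pointed out that higher orders present a new difficulty. Duda and Zaj\'\i\v{c}ek settled the $C^2$ case in Banach spaces with an equivalent Fr\'echet smooth norm~\cite{DZ1}, and also the cases $C^{1,\alpha}$ and $C^{1,BV}$ \cite{DZ2,DZ3}. In the introduction of~\cite{DZ1} they leave open the $C^n$ problem for $n\geq3$, even for $X=\R^2$. In this paper we solve the problem of $n$-times differentiability and the $C^n$ problem for all $n\geq 2$ and all normed spaces.

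Let $X$ be a real normed linear space. Two paths $f,g:[a,b]\to X$ are {\em Lebesgue equivalent} if $g=f\circ h$ for a homeomorphism $h$ of $[a,b]$ onto itself. We write a number $r>1$ as $r=m+\alpha$ with $m\in\N=\{1,2,\dots\}$ and $0<\alpha\leq1$. By a {\em smoothness class} $\mcC$ we mean $C^\infty$ or one of the following.
\begin{itemize}
\item The {\em uniform classes of order $r$}: the class $C^{m,\alpha}$ (the $m$-th derivative is $\alpha$-H\"older) and, if $r=n$ is an integer, also $C^n$ and the class of $n$-times differentiable functions with bounded $n$-th derivative.
\item The {\em pointwise classes of order $r$}: the class $P^{m,\alpha}$ of $m$-times differentiable $g$ such that $\|g^{(m)}(y)-g^{(m)}(x)\|=O(|y-x|^\alpha)$ as $y\to x$, for each $x$, and, if $r=n$ is an integer, also the class $D^n$ of $n$-times differentiable functions.
\end{itemize}

Given $\mcC$, let $K_f$ consist of $a$, $b$, and the points near which $f$ has no parametrization of class $\mcC$ with non-vanishing derivative. If $f$ has bounded variation, write $f=F\circ v_f$, where $v_f(x)$ is the variation of $f$ on $[a,x]$. In Definition~\ref{rhodef} we introduce a radius $\rho_p(s)$, the scale on which the path near $F(s)$ resembles a segment up to the order $p$. Our criteria are expressed by the weighted length
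\begin{equation}\label{vdef}
v_{f,p}(x)=\int_0^{v_f(x)}\rho_p(s)^{\frac1p-1}\,ds\quad(p>1),\qquad v_{f,1}=v_f.
\end{equation}
The radius matters only up to constant factors, and it can be computed from the path. For instance, let $X$ be Euclidean and let $\mcC$ be $D^n$, $C^n$ or $C^\infty$. Then for the integers $k\geq2$ that occur in the theorems below one may replace $\rho_k(s)$ by
\begin{equation}\label{euclid}
\inf_t\Big(|s-t|+\|F^{(k)}(t)\|^{-\frac1{k-1}}\Big),
\end{equation}
where the second term is read as $0$ for $t\in v_f(K_f)$. For $k=2$ this is the largest $1$-Lipschitz minorant of the radius of curvature. Proposition~\ref{explicit} gives a similar formula in an arbitrary normed space.

In the following statements, $V_\beta(u,A)$ is the usual $\beta$-variation of $u$ on $A$, which is recalled in Section~\ref{prelim}.

\begin{theorem}\label{mainthm}
Let $X$ be a normed linear space, $n\geq2$, and let $f:[a,b]\to X$ be continuous. Take $\mcC=D^n$. The following are equivalent.
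\begin{enumerate}
\item[(i)] $f$ is Lebesgue equivalent to an $n$-times differentiable function.
\item[(ii)] $f$ is Lebesgue equivalent to an $(n-1)$-times differentiable function $g$ such that $g^{(n-1)}$ is pointwise Lipschitz and $g^{(n)}(x)$ exists whenever $g'(x)\neq0$.
\item[(iii)] $f$ has bounded variation, $v_{f,n-1}(b)<\infty$, and $K_f$ is a countable union of closed sets $A_j$ with $V_{\frac{n-1}{n}}(v_{f,n-1},A_j)<\infty$.
\end{enumerate}
\end{theorem}

For $n=2$, condition (iii) is the condition $VBG_{1/2}$ of~\cite{D1}. The last requirement in (ii) is missing from the July 2006 preprint of~\cite{D1}, and it cannot be dropped even in the plane (Example~\ref{exlip}). We believe that it was added in the journal version, and we claim no credit for it.

\begin{theorem}\label{allthm}
Let $X$ be a normed linear space, $\mcC$ a smoothness class, and let $f:[a,b]\to X$ be continuous. Then $f$ is Lebesgue equivalent to a function of class $\mcC$ if and only if $f$ has bounded variation and the following holds.
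\begin{enumerate}
\item[(a)] For a uniform class of order $r$: $v_{f,r}(b)<\infty$.
\item[(b)] For a pointwise class of order $r=m+\alpha$: $v_{f,m}(b)<\infty$, and $K_f$ is a countable union of closed sets $A_j$ with $V_{m/r}(v_{f,m},A_j)<\infty$.
\item[(c)] For $\mcC=C^\infty$: $v_{f,n}(b)<\infty$ for every $n\in\N$.
\end{enumerate}
In case {\rm(a)} with $[a,b]=[0,1]$, the infimum of $\|g'\|_{C^{m-1,\alpha}}$ over all $g\in\mcC$ that are Lebesgue equivalent to $f$ lies between $c\,v_{f,r}(1)^r$ and $C\,v_{f,r}(1)^r$, where $c,C>0$ depend only on~$r$.
\end{theorem}

If $f\circ h$ is of class $\mcC$, its derivative must vanish on $h^{-1}(K_f)\cap(a,b)$. It need not vanish anywhere else in $(a,b)$.

\begin{theorem}\label{nonzthm}
If $f$ satisfies the condition of Theorem~\ref{allthm}, then the homeomorphism $h$ can be chosen so that $g=f\circ h$ is of class $\mcC$ and $\{g'=0\}=h^{-1}(K_f)$. One can require in addition that $g'\neq0$ almost everywhere if and only if $f$ is not constant on any interval.
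\end{theorem}

The necessity of our conditions rests on an integral inequality for vector-valued functions (Lemma~\ref{keylem}), which takes the place of the arguments with Rolle's theorem used for $X=\R$. It is related to the estimates for roots of smooth functions due to Ghisi and Gobbino~\cite{GG} and to the covering arguments of Parusi\'nski and Rainer~\cite{PR}, but we do not use their results. Several other ideas come from earlier work. Cutting a path into simple arcs, and allotting the time $L^{1/r}$ to an arc of length $L$, is the strategy of \cite{LP,Leb} and, for $r=2$, of~\cite{DZ1}. The form of condition (iii), an $\frac{n-1}{n}$-variation of a quantity of order $n-1$, follows the class $CBVG_{1/n}$ of~\cite{D2}. Our flat arcs are a variant of the bounded curves used by Burguet in Yomdin's theory; see~\cite{Bu}. We parametrize them by linear functionals and not by arc length, and for this reason no smoothness of the norm is needed.

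\section{Preliminaries}\label{prelim}

We write $\lambda$ for the Lebesgue measure and $|J|$ for the length of an interval $J$. Unless stated otherwise, $c$ and $C$ are positive constants that depend only on the order of smoothness under consideration. A {\em parametrization} of a path defined on a compact interval $I$ is its composition with an increasing homeomorphism of a compact interval onto $I$. It is {\em regular} if it is $C^1$ and its derivative has no zero. Our classes are invariant under $t\mapsto-t$, so it suffices to consider increasing homeomorphisms.

For a real function $u$, a subset $A$ of its domain and $0<\beta<1$, the {\em $\beta$-variation} $V_\beta(u,A)$ is the supremum of $\sum_i|u(d_i)-u(c_i)|^\beta$ over all finite systems of non-overlapping intervals $[c_i,d_i]$ with endpoints in $A$.

Let $\vp:J\to X$ and $q=k+\gamma$, where $k\geq0$ is an integer and $0<\gamma\leq1$. We denote by $[\vp]_q=[\vp]_{q,J}$ the least $\gamma$-H\"older constant of $\vp^{(k)}$ on $J$; it is $\infty$ if there is none or if $\vp^{(k)}$ does not exist. If $q$ is an integer and $\vp^{(q)}$ exists, then $[\vp]_q=\sup\|\vp^{(q)}\|$. For $p\geq1$ put
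\[E_p=\{k\in\N:k<p\}\cup\{p\}.\]
The norm in Theorem~\ref{allthm} is $\|g'\|_{C^{m-1,\alpha}}=\max_{q\in E_r}[g]_q$. We call $p$ {\em admissible} for $\mcC$ if $[\vp]_q<\infty$ for all $q\in E_p$ and all $\vp\in\mcC$ defined on a compact interval. Thus $r$ is admissible for the uniform classes of order $r$, $m$ is admissible for the pointwise classes of order $m+\alpha$, and every $p$ is admissible for $C^\infty$.

We use the following facts from calculus. If $\eta$ is real-valued and $\eta'>0$, then
\begin{equation}\label{chain}
(\vp\circ\eta^{-1})^{(k)}\circ\eta=(\eta')^{1-2k}\sum_{j=1}^kP_{kj}(\eta',\dots,\eta^{(k)})\,\vp^{(j)}
\end{equation}
with universal polynomials $P_{kj}$. This formula and the chain rule give (F1) and (F2) below, and Taylor's formula gives (F3). Here $\theta:\R\to\R$ is a $C^\infty$ function with bounded derivatives.
\begin{itemize}
\item[(F1)] If $\vp$ and $\eta$ are of class $\mcC$, then so is $\theta\circ\eta$, and so is $\vp\circ\eta^{-1}$ when $\eta'>0$.
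\item[(F2)] Let $\vp,\eta$ be $C^1$ on $J$, with $|J|\leq M$, $[\eta]_q\leq M$ and $[\vp]_q\leq B$ for all $q\in E_p$. Then $[\theta\circ\eta]_q\leq C(p,M,\theta)$ for $q\in E_p$. If also $\eta'\geq1/M$, then $[\vp\circ\eta^{-1}]_q\leq C(p,M)B$ for $q\in E_p$.
\item[(F3)] If $\vp$ is $C^k$ and $x$ is an accumulation point of the zeros of $\vp$, then $\vp^{(j)}(x)=0$ for $0\leq j\leq k$.
\end{itemize}
We also use the inequality
\begin{equation}\label{unit}
\Big\|\frac{x}{\|x\|}-\frac{y}{\|y\|}\Big\|\leq\frac{2\|x-y\|}{\|x\|}\qquad(x,y\in X\setminus\{0\}).
\end{equation}

From now on a smoothness class $\mcC$ is fixed. Let $f:[a,b]\to X$ be continuous. The complement of $K_f$ consists of the points $x$ for which there are $a\leq x_1<x<x_2\leq b$ such that $f|_{[x_1,x_2]}$ has a regular parametrization of class $\mcC$. By (F1), this says that $x\in(a,b)$ and that, for some $x^*\in X^*$, the function $x^*\circ f$ is strictly increasing near $x$ and $f\circ(x^*\circ f)^{-1}$ is of class $\mcC$ there. The set $K_f$ is closed. In contrast with~\cite{D1}, it contains the intervals of constancy of $f$. This does not affect condition (iii), because $v_f$ is constant on each of the countably many maximal such intervals.

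Suppose that $f$ has bounded variation. Put $\ell=v_f(b)$, define $F:[0,\ell]\to X$ by $f=F\circ v_f$, and let
\[S=v_f(K_f),\qquad\Omega=[0,\ell]\setminus S.\]
Then $v_f$ maps $[a,b]\setminus K_f$ homeomorphically onto $\Omega$. If $\vp$ is a regular parametrization of an arc of $F$, then $F'=\vp'/\|\vp'\|$ at corresponding points. Hence $F$ is $C^1$ on $\Omega$, with $\|F'\|=1$. For each $s\in\Omega$ fix $x_s^*\in X^*$ with $\|x_s^*\|=1=x_s^*(F'(s))$, and put
\[u_s(t)=x_s^*(F(t)-F(s)),\qquad\gamma_s=F\circ u_s^{-1}.\]
The inverse is taken on the largest interval in $\Omega$ that contains $s$ and on which $u_s'>0$. Thus $\gamma_s$ represents the path as a graph over its tangent line. By (F1), it is locally of class $\mcC$.

\begin{definition}\label{rhodef}
Let $p\geq1$. A compact interval $Q\subset\Omega$ is {\em $p$-flat} if $F|_Q$ has a regular parametrization $\vp:[0,1]\to X$ such that, with $\mu=\min\|\vp'\|$,
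\[\|\vp'(t)-\vp'(t')\|\leq\mu/4\quad(t,t'\in[0,1]),\qquad[\vp]_q\leq\mu\quad(q\in E_p\setminus\{1\}).\]
For $s\in[0,\ell]$, let $\rho_p(s)$ be the supremum of those $\delta>0$ for which $[s-\delta,s+\delta]$ is $p$-flat, with $\sup\emptyset=0$. Define $v_{f,p}$ by~\eqref{vdef}, the integrand being $\infty$ where $\rho_p=0$.
\end{definition}

Restricting $\vp$ to a subinterval of length $h$ and rescaling to $[0,1]$ multiplies $\vp'$ by $h$ and $[\vp]_q$ by at most $h^q$. So subintervals of $p$-flat intervals are $p$-flat, and hence $\rho_p$ is $1$-Lipschitz. Clearly $\rho_p\leq\rho_k\leq\dist(\cdot,S)$ for $k\in E_p$. If $v_{f,p}(b)<\infty$ for some $p>1$, then $\lambda(S)=0$. For an increasing homeomorphism $h$ we have $K_{f\circ h}=h^{-1}(K_f)$ and $v_{f\circ h,p}=v_{f,p}\circ h$, so our conditions do not depend on the parametrization. They do depend on $\mcC$ through $K_f$.

If $X=\R$, then $\rho_p=\dist(\cdot,S)$. In this case $v_{f,r}(b)<\infty$ means that $\lambda(S)=0$ and $\sum|I|^{1/r}<\infty$, the sum being over the components $I$ of $\Omega$. This is a form of the condition in~\cite{Leb}.

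\begin{lemma}\label{radlem}
\begin{enumerate}
\item[(a)] Let $p>1$, $M\geq1$, and let $\vp:[t_0-d,t_0+d]\to X$ be a $C^1$ parametrization of $F$ on an interval whose interior lies in $\Omega$. Let $t_0$ correspond to $s$. If $e=\|\vp'(t_0)\|>0$ and $[\vp]_q\leq Med^{1-q}$ for $q\in E_p\setminus\{1\}$, then $\rho_p(s)\geq c(p,M)\,ed$.
\item[(b)] If $p\geq1$ and $0<\delta<\rho_p(s)$, then $\frac12\leq u_s'\leq1$ on $[s-\delta,s+\delta]$, and $[\gamma_s]_q\leq C\delta^{1-q}$ on $u_s([s-\delta,s+\delta])$ for all $q\in E_p$.
\item[(c)] If $p$ is admissible, then $\rho_p>0$ on $\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $q_0=\min(2,p)$, define $h\in(0,1)$ by $Mh^{q_0-1}=1/5$, and put $\psi(t)=\vp(t_0+hd(t-\frac12))$ for $t\in[0,1]$. Then $\|\psi'(\frac12)\|=hde$, and $[\psi]_q\leq hde/5$ for $q\in E_p\setminus\{1\}$. Taking $q=q_0$, we see that the oscillation of $\psi'$ is at most $hde/5$, so $\min\|\psi'\|\geq4hde/5$. Thus $\psi$ is as in Definition~\ref{rhodef}, and each of its two halves has length at least $2hde/5$.

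(b) Take $\vp$ and $\mu$ from Definition~\ref{rhodef} for $[s-\delta,s+\delta]$. Then $\mu\leq2\delta\leq5\mu/4$. By~\eqref{unit}, $\|F'-F'(s)\|\leq1/2$ on this interval, which gives the bounds for $u_s'$. The function $\eta=x_s^*(\vp-F(s))/\delta$ satisfies $\eta'\geq4/5$ and $[\eta]_q\leq5/2$ for $q\in E_p$. Since $\gamma_s(\delta t)=\vp(\eta^{-1}(t))$, the assertion follows from (F2).

(c) For $p>1$ apply (a) to $\gamma_s$. For $p=1$ use the continuity of $F'$.
\end{proof}

By (a) and (b), for $p>1$ the radius $\rho_p(s)$ can be read off, up to constant factors, from the single function $\gamma_s$. For integer orders there is also a formula in terms of pointwise curvatures.

\begin{proposition}\label{explicit}
Let $k\geq2$ be an admissible integer, and suppose that the functions in $\mcC$ are $k$-times differentiable. Put $\kappa=\infty$ on $S$ and
\[\kappa(t)=\max_{2\leq j\leq k}\|\gamma_t^{(j)}(0)\|^{\frac1{j-1}}\quad(t\in\Omega),\qquad R(s)=\inf_{t\in[0,\ell]}\Big(|s-t|+\frac1{\kappa(t)}\Big).\]
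Then $cR\leq\rho_k\leq CR$. If $X$ is an inner product space, the same holds with $\kappa(t)=\|F^{(k)}(t)\|^{1/(k-1)}$ for $t\in\Omega$.
\end{proposition}

\begin{proof}
Lemma~\ref{radlem}(b) gives $\rho_k\leq C/\kappa$. As $\rho_k$ is $1$-Lipschitz, $\rho_k\leq CR$.

For the converse let $R(s)>0$. Multiplying $f$ by a constant, we may assume $R(s)=1$. For $|t-s|\leq1/2$ we then have $t\in\Omega$ and $\kappa(t)\leq2$. Near such a point $t$ we have $F'=(\gamma_t'/\|\gamma_t'\|)\circ u_t$, so by~\eqref{unit}
\[\limsup_{t'\to t}\frac{\|F'(t')-F'(t)\|}{|t'-t|}\leq2\|\gamma_t''(0)\|\leq4.\]
Hence $F'$ is $4$-Lipschitz on $[s-\frac12,s+\frac12]$, and $u_s'(t)\geq1/2$ for $|t-s|\leq1/8$. For these $t$ we have $\gamma_s=\gamma_t\circ\eta^{-1}$ near $u_s(t)$, where $\eta=x_s^*(\gamma_t-F(s))$ and $\eta'(0)=u_s'(t)\geq1/2$. By~\eqref{chain}, $\|\gamma_s^{(j)}\|\leq C$ on $[-\frac1{16},\frac1{16}]$ for $1\leq j\leq k$. Lemma~\ref{radlem}(a) yields $\rho_k(s)\geq c$.

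In an inner product space the norm is smooth off the origin. Near $t\in\Omega$ we have $F=\gamma_t\circ\eta^{-1}$ with $\eta'=\|\gamma_t'\|$. So $F$ is $k$-times differentiable on $\Omega$, and Lemma~\ref{radlem}(b), \eqref{chain} and scaling give $\|F^{(k)}(t)\|\leq C\rho_k(t)^{1-k}$. Thus $\rho_k\leq CR$ for the new $\kappa$ as well. If $R(s)=1$, then $\|F'\|=1$ and $\|F^{(k)}\|\leq2^{k-1}$ on $[s-\frac12,s+\frac12]$. The classical interpolation inequality bounds the intermediate derivatives there, and Lemma~\ref{radlem}(a) applies to $F$.
\end{proof}

\section{Lemmata}

We begin with the inequality behind the necessity of our conditions. Let $r=m+\alpha>1$, and let $g:\R\to X$ satisfy $[g]_r\leq1$. Put $a_k(t)=\|g^{(k)}(t)\|$ for $1\leq k\leq m$, and $a_r(t)=1$. If $k\leq m$ and $a_k(t)>0$, define
\[\delta_k(t)=\min_{q\in E_r,\ q>k}\Big(\frac{a_k(t)}{a_q(t)}\Big)^{\frac1{q-k}},\qquad w_k(t)=\big(a_k(t)\,\delta_k(t)^{k-r}\big)^{\frac1r},\]
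where a quotient with zero denominator is $\infty$. If $a_k(t)=0$, put $w_k(t)=1$. The term $q=r$ shows that $\delta_k$ is finite and $w_k\geq1$. Finally, put $c_0=(2m)^{-1/\alpha}$ and $I_k(t)=[t-c_0\delta_k(t),t+c_0\delta_k(t)]$.

\begin{lemma}\label{slowlem}
Let $k\leq m$, $a_k(t_0)>0$ and $t\in I_k(t_0)$. Then
\begin{equation}\label{slow}
\|g^{(k)}(t)-g^{(k)}(t_0)\|\leq\tfrac12a_k(t_0),\qquad a_q(t)\leq\tfrac32a_k(t_0)\delta_k(t_0)^{k-q}
\end{equation}
for all $q\in E_r$ with $q\geq k$. The value at $t$ of each of $a_k$, $\delta_k$, $w_k$ lies between $c$ and $C$ times its value at $t_0$.
\end{lemma}

\begin{proof}
Write $\delta=\delta_k(t_0)$. By definition, $a_q(t_0)\leq a_k(t_0)\delta^{k-q}$ for $q\in E_r$, $q\geq k$. For $k\leq j\leq m$, Taylor's formula gives
\[\|g^{(j)}(t)-g^{(j)}(t_0)\|\leq\sum_{q\in E_r,\ q>j}a_q(t_0)|t-t_0|^{q-j}\leq mc_0^\alpha\,a_k(t_0)\delta^{k-j}.\]
This proves~\eqref{slow}. It follows that $a_q(t)\leq3a_k(t)\delta^{k-q}$, so $\delta_k(t)\geq3^{-1/\alpha}\delta$. If $\delta_k(t)\geq\delta$, then $t_0\in I_k(t)$, and the same bound with $t$ and $t_0$ interchanged gives $\delta_k(t)\leq3^{1/\alpha}\delta$.
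\end{proof}

\begin{lemma}\label{keylem}
If $[g]_r\leq1$ and $g$ vanishes outside a compact interval $J$, then $\int_Jw_1\leq C|J|$.
\end{lemma}

\begin{proof}
Since $w_m\equiv1$, it suffices to show that $\int_Jw_k\leq C\int_Jw_{k+1}$ for $1\leq k<m$.

Let $G=\{a_{k+1}>0\}$, an open subset of $J$. All but countably many points of $J\setminus G$ are accumulation points of zeros of $g^{(k+1)}$. At such points $a_{k+1}=\dots=a_m=0$ by (F3), so $w_k=1=w_{k+1}$. It remains to estimate the integral over $G$.

On $G$ put $\Lambda=a_k/(a_{k+1}\delta_{k+1})$, and let $\beta=(r-k-1)/r\in(0,1)$. We claim that
\begin{equation}\label{step}
w_k\leq w_{k+1}\max(1,\Lambda^{-\beta})\quad\text{on }G.
\end{equation}
This is trivial where $a_k=0$. Elsewhere, for $q\in E_r$ with $q>k$,
\[a_q\leq a_{k+1}\delta_{k+1}^{k+1-q}=\Lambda^{-1}a_k\delta_{k+1}^{k-q}.\]
Since $1\leq q-k\leq r-k$, we get $\delta_k\geq\delta_{k+1}\min(\Lambda,\Lambda^{1/(r-k)})$. Therefore
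\[w_k^r=\Lambda a_{k+1}\delta_{k+1}\delta_k^{k-r}\leq w_{k+1}^r\max(\Lambda^{k+1-r},1),\]
which is~\eqref{step}.

Fix $t_0\in G$, and let $I=I_{k+1}(t_0)\subset G$ and $e=a_{k+1}(t_0)$. By~\eqref{slow} and the mean value inequality, $\|g^{(k)}(t)-g^{(k)}(t')\|\geq\frac e2|t-t'|$ for $t,t'\in I$. If $t^*$ minimizes $a_k$ on $I$, it follows that $a_k(t)\geq\frac e4|t-t^*|$ on $I$. By Lemma~\ref{slowlem}, $\Lambda(t)\geq c|t-t^*|/|I|$ on $I$. Since $\beta<1$, \eqref{step} and Lemma~\ref{slowlem} give
\[\int_Iw_k\leq Cw_{k+1}(t_0)|I|\leq C\int_Iw_{k+1}.\]
Any compact subset of $G$ is covered by finitely many such intervals $I$, and in a minimal subcover no point lies in more than two of them. Summing, and exhausting $G$ by compact sets, we obtain $\int_Gw_k\leq C\int_Gw_{k+1}$.
\end{proof}

In the next lemma, $\rho_p$ is the radius associated with the path $g$.

\begin{lemma}\label{neclem}
Let $g:[a,b]\to X$ be $C^1$, with $g'=0$ on $K_g\cap(a,b)$. Let $p\geq1$, $B>0$, and let $J\subset[a,b]$ be a compact interval with $[g]_{q,J}\leq B|J|^{p-q}$ for all $q\in E_p$. Then
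\[\int_{v_g(J)}\rho_p^{\frac1p-1}\leq CB^{\frac1p}|J|,\]
where the integrand is $1$ if $p=1$.
\end{lemma}

\begin{proof}
The case $p=1$ is clear, so let $p=r=m+\alpha>1$. By an affine change of variable, a translation and a dilation of $X$, we may assume that $J=[0,1]$, $g(0)=0$, and that $B$ is a small constant depending only on $r$. Extend $g|_J$ by its Taylor polynomials of degree $m$ at $0$ and $1$. Multiply the extension by a fixed smooth function that equals $1$ on $[0,1]$ and $0$ outside $[-1,2]$. For small $B$ the result $\tilde g$ satisfies $[\tilde g]_r\leq1$. Let $a_1$, $\delta_1$, $w_1$ refer to $\tilde g$.

Let $t\in(0,1)$ with $g'(t)\neq0$, and put $d(t)=\min(c_0\delta_1(t),t,1-t)$. By~\eqref{slow}, on $[t-d(t),t+d(t)]$ we have $g'\neq0$ and $[g]_q\leq\frac32a_1(t)d(t)^{1-q}$ for $q\in E_r$. In particular, the interior of this interval misses $K_g$. Lemma~\ref{radlem}(a) gives $\rho_r(v_g(t))\geq c\,a_1(t)d(t)$. Since $v_g$ is $C^1$, with $v_g'=a_1$ on $J$, a change of variable yields
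\begin{align*}
\int_{v_g(J)}\rho_r^{\frac1r-1}&\leq C\int_{J\cap\{a_1>0\}}\big(a_1(t)\,d(t)^{1-r}\big)^{\frac1r}\,dt\\
&\leq C\int_0^1\Big(w_1(t)+\min(t,1-t)^{\frac1r-1}\Big)\,dt.
\end{align*}
The last integral is at most $C$ by Lemma~\ref{keylem}.
\end{proof}

\begin{lemma}\label{vbglem}
Let $r=m+\alpha>1$, and let $g:[a,b]\to X$ be of class $P^{m,\alpha}$, with $g'=0$ on $K_g\cap(a,b)$. Then $g$ has bounded variation and satisfies the condition in Theorem~\ref{allthm}{\rm(b)}.
\end{lemma}

\begin{proof}
The function $g$ is $C^m$. So it has bounded variation, and $v_{g,m}(b)<\infty$ by Lemma~\ref{neclem}. Let $K'$ be the set of accumulation points of $K_g$. By (F3), $g',\dots,g^{(m)}$ vanish on $K'$. Hence $K'$ is the union of the closed sets
\[A_j=\{x\in K':\|g^{(m)}(z)\|\leq j|z-x|^\alpha\text{ for all }z\in[a,b]\},\quad j\in\N.\]
Let $x<y$ belong to $A_j$. Repeated integration from $x$ gives $[g]_{k,[x,y]}\leq j(y-x)^{r-k}$ for $1\leq k\leq m$. Lemma~\ref{neclem} with $p=m$ and $B=j(y-x)^\alpha$ shows that
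\[v_{g,m}(y)-v_{g,m}(x)\leq Cj^{1/m}(y-x)^{r/m}.\]
Thus $V_{m/r}(v_{g,m},A_j)\leq Cj^{1/r}(b-a)$. The set $K_g\setminus K'$ is countable, and we cover it by singletons.
\end{proof}

We turn to the construction of parametrizations. It requires the following observation.

\begin{lemma}\label{distlem}
Let $0<\beta<1$, and let $A\subset[0,L]$ be closed, with $0,L\in A$ and $V_\beta(\id,A)<\infty$. Then $\lambda(A)=0$, and $\dist(\cdot,A)^{\beta-1}$ is integrable on $[0,L]$.
\end{lemma}

\begin{proof}
If $\lambda(A)>0$, we can cut $A$ at points of $A$ into $N$ parts of equal measure. Then $V_\beta(\id,A)\geq N(\lambda(A)/N)^\beta$ for every $N$, which is impossible. The integral over a component $I$ of $[0,L]\setminus A$ is a fixed multiple of $|I|^\beta$, and $\sum_I|I|^\beta\leq V_\beta(\id,A)$.
\end{proof}

For the rest of this section, let $f$ be continuous, non-constant and of bounded variation, with $\lambda(S)=0$. Let $\sigma$ be a $1$-Lipschitz function on $[0,\ell]$ such that $0\leq\sigma\leq\rho_1$ and $\sigma>0$ on $\Omega$.

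The map $s\mapsto s+\sigma(s)/20$ is an increasing homeomorphism of each component of $\Omega$ onto itself, without fixed points. One two-sided orbit of this map cuts the component into a two-sided sequence of compact intervals. Let $\mcQ$ be the family of the intervals obtained in this way from all components. It covers $\Omega$ and is locally finite there. If $s_Q$ is the left endpoint of $Q\in\mcQ$, then
\begin{equation}\label{whit}
\sigma(s_Q)=20|Q|,\qquad19|Q|\leq\sigma\leq21|Q|\ \text{ on }Q.
\end{equation}
Each $Q$ has two neighbours, whose lengths are comparable to $|Q|$. Limits in $Q$ are taken along the complements of finite subfamilies of $\mcQ$.

Suppose that numbers $t_Q>0$ with $\sum t_Q<\infty$ are given. Choose $N_Q\geq1$ with $N_Q\to\infty$ and $\sum N_Qt_Q\leq2\sum t_Q$. Put
\[T_Q=\sum_P2^{-n(P,Q)}N_Pt_P,\]
where $P$ runs over the intervals in the same component as $Q$, and $n(P,Q)$ is the number of steps from $P$ to $Q$. Then
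\begin{equation}\label{times}
T_Q\geq N_Qt_Q,\qquad\sum T_Q\leq6\sum t_Q,\qquad T_P\leq2T_Q\ \text{ for neighbours }P,Q.
\end{equation}

\begin{lemma}\label{conlem}
There is an increasing homeomorphism $H:[a,b]\to[0,T]$, with $T\leq5\sum T_Q$, such that $g=f\circ H^{-1}$, $Z=H(K_f)$ and $J_Q=H(v_f^{-1}(Q))$ have the following properties.
\begin{enumerate}
\item[(a)] On $[0,T]\setminus Z=\bigcup J_Q$, the function $g$ is locally of class $\mcC$ and $g'\neq0$.
\item[(b)] $|J_Q|\geq T_Q$. If $f$ is not constant on any interval, then $\lambda(Z)=0$.
\item[(c)] If $p\geq1$ and $\sigma(s_Q)\leq\rho_p(s_Q)$, then $[g]_{q,J_Q}\leq C(p)\,|Q|\,T_Q^{-q}$ for all $q\in E_p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $Q^*=[s_Q-6|Q|,s_Q+6|Q|]$ and $u_Q=u_{s_Q}/|Q|$. As $6|Q|<\rho_1(s_Q)$, we have $Q^*\subset\Omega$, and Lemma~\ref{radlem}(b) gives $\frac12\leq|Q|u_Q'\leq1$ on $Q^*$. Hence $u_Q(Q^*)\supset[-3,3]$, and $u_Q(Q)=[0,e_Q]$ with $\frac12\leq e_Q\leq1$.

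Fix a non-decreasing $C^\infty$ function $\theta$ with $\theta=0$ on $(-\infty,-1]$, $\theta'\geq2$ on $[0,1]$, and $\theta=4$ on $[2,\infty)$. Let $\theta_Q$ equal $\theta\circ u_Q$ on $Q^*$, $0$ to the left of $Q^*$, and $4$ to the right of $Q^*$. Let $U\subset K_f$ be the union of the open intervals on which $f$ is constant. Define
\[\Theta=\sum_QT_Q\theta_Q,\qquad H(x)=\Theta(v_f(x))+\frac{\lambda(U\cap[a,x])}{b-a}\sum_QT_Q.\]
The function $\Theta$ is continuous. It is strictly increasing on each $Q$, and hence on $[0,\ell]$, because $\Omega$ is dense. So $H$ is continuous and strictly increasing, with $H(a)=0$ and $T=H(b)\leq5\sum T_Q$. On each component of $[a,b]\setminus K_f$ it differs from $\Theta\circ v_f$ by a constant.

The increment of $\theta_Q$ on $Q$ is at least $2e_Q\geq1$, so $|J_Q|\geq T_Q$. For fixed $P$, the increments of $\theta_P$ on all the intervals $Q$ add up to $4$. Thus $\sum|J_Q|=4\sum T_P$, and this equals $T$ if $U=\emptyset$. This proves (b).

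Suppose that $P^*$ meets $Q$. By~\eqref{whit},
\[20\big||P|-|Q|\big|\leq|s_P-s_Q|\leq6|P|+|Q|.\]
Hence $\frac12|Q|\leq|P|\leq\frac32|Q|$ and $|s_P-s_Q|\leq10|Q|$. Between $s_P$ and $s_Q$ we therefore have $\sigma\geq10|Q|$. So $P$ and $Q$ lie in the same component of $\Omega$, and $n(P,Q)\leq20$. Consequently at most $41$ of the functions $\theta_P$ are non-constant on $Q$, and for these $T_P\leq2^{20}T_Q$.

Let $\psi=F\circ\xi$ be a regular parametrization of class $\mcC$ of $F$ on a short interval in $\Omega$. Each $u_P\circ\xi$ is a continuous affine function of $\psi$. So $\Theta\circ\xi$ is of class $\mcC$ by (F1), and its derivative is positive. Applying (F1) to $F\circ\Theta^{-1}=\psi\circ(\Theta\circ\xi)^{-1}$, we get (a).

To prove (c), put $\vp_Q(t)=F(u_Q^{-1}(t))=\gamma_{s_Q}(|Q|t)$ for $t\in[0,e_Q]$, and let $q$ range over $E_p$. Lemma~\ref{radlem}(b) gives $[\vp_Q]_q\leq C|Q|$. If $P^*$ meets $Q$, then
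\[u_P\circ u_Q^{-1}=x_{s_P}^*(\vp_Q-F(s_P))/|P|,\]
so $[u_P\circ u_Q^{-1}]_q\leq C$. By (F2), $[\theta_P\circ u_Q^{-1}]_q\leq C$ on $u_Q(Q\cap P^*)$. The same bound holds on all of $[0,e_Q]$, because $\theta_P$ is constant near and beyond each endpoint of $P^*$. Hence $\eta=T_Q^{-1}\,\Theta\circ u_Q^{-1}$ satisfies $[\eta]_q\leq C$ and $\eta'\geq2$ on $[0,e_Q]$. Up to a translation of the variable, $g|_{J_Q}$ is the function $t\mapsto\vp_Q(\eta^{-1}(t/T_Q))$. Now (c) follows from (F2).
\end{proof}

By (b) and~\eqref{times}, both neighbours of $J_Q$ have length at least $T_Q/2$. In particular,
\begin{equation}\label{far}
\dist(J_Q,Z)\geq T_Q/2.
\end{equation}

\begin{lemma}\label{gluelem}
In the situation of Lemma~\ref{conlem}, let $r=m+\alpha>1$, and let $\mcC$ be $C^\infty$ or a class of order $r$. Suppose that $\sigma(s_Q)\leq\rho_m(s_Q)$ for all but finitely many $Q$, and that
\begin{equation}\label{small}
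\lim_Q\frac{|Q|\,T_Q^{-m}}{\dist(z,J_Q)^\alpha}=0\quad\text{for each }z\in Z.
\end{equation}
Then $g$ is $m$-times differentiable on $[0,T]$, the derivatives $g',\dots,g^{(m)}$ vanish on $Z$, and $\|g^{(m)}(t)\|=o(|t-z|^\alpha)$ as $t\to z$, for each $z\in Z$. In particular, if $\alpha=1$, then $g^{(m+1)}$ exists and vanishes on $Z$.
\end{lemma}

\begin{proof}
Fix $z\in Z$. If $t\to z$ with $t\notin Z$, and $t\in J_Q$, then $Q$ leaves every finite family. By Lemma~\ref{conlem}(c), \eqref{far} and~\eqref{small},
\begin{equation}\label{decay}
\|g^{(k)}(t)\|\leq C|Q|T_Q^{-m}\,T_Q^{m-k}=o(|t-z|^{r-k})\qquad(1\leq k\leq m).
\end{equation}
Since $\lambda(S)=0$, the variation of $g$ on any interval $I$ equals $\int_{I\setminus Z}\|g'\|$. Thus \eqref{decay} with $k=1$ gives $g'(z)=0$. If $k<m$ and $g^{(k)}$ exists and vanishes on $Z$, then \eqref{decay} gives $g^{(k+1)}(z)=0$, because $r-k>1$. The lemma follows by induction and from~\eqref{decay} with $k=m$.
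\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{allthm}]
{\em Necessity.} Let $g$ be a parametrization of $f$ of class $\mcC$, defined on $[a,b]$. Then $g$ is $C^1$, so it has bounded variation, and $g'=0$ on $K_g\cap(a,b)$ by the definition of $K_g$. Lemma~\ref{neclem} with $J=[a,b]$ gives the conditions in (a) and (c) for $g$, as well as the lower bound for the norm. Lemma~\ref{vbglem} gives the condition in (b). These conditions pass from $g$ to $f$.

For sufficiency we may assume that $f$ is not constant. In each case we choose $\sigma$ and $t_Q$, and we show that the function $g$ of Lemma~\ref{conlem} is of class $\mcC$. An affine change of variable then takes $[0,T]$ to $[a,b]$.

\smallskip
{\em Sufficiency in} (a). Here $\lambda(S)=0$. Take $\sigma=\rho_r$ and $t_Q=|Q|^{1/r}$. By~\eqref{whit}, $\sum t_Q\leq Cv_{f,r}(b)$, so $T\leq Cv_{f,r}(b)$. By~\eqref{times}, $|Q|\leq N_Q^{-r}T_Q^r$. Together with~\eqref{far}, this gives~\eqref{small}, so Lemma~\ref{gluelem} applies. Moreover, by Lemma~\ref{conlem}(c),
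\begin{equation}\label{unif}
[g]_{q,J_Q}\leq CN_Q^{-r}T_Q^{r-q}\qquad(q\in E_r).
\end{equation}

We claim that $\|g^{(m)}(t)-g^{(m)}(t')\|\leq C|t-t'|^\alpha$ for all $t,t'\in[0,T]$. If $t$ and $t'$ lie in one interval $J_Q$ or in two neighbouring ones, use~\eqref{unif} with $q=r$. In the remaining case, if $t\in J_Q$, then $|t-t'|\geq T_Q/2$, and so $\|g^{(m)}(t)\|\leq CT_Q^\alpha\leq C|t-t'|^\alpha$. If $t\in Z$, then $g^{(m)}(t)=0$. The same holds for $t'$, and the claim follows. Thus $g\in C^{m,\alpha}$.

Let $r=n$ be an integer, and let $\mcC$ be one of the other two uniform classes. Then $g^{(n)}$ exists off $Z$ by Lemma~\ref{conlem}(a), and $g^{(n)}=0$ on $Z$ by Lemma~\ref{gluelem}. By~\eqref{unif}, $\|g^{(n)}\|\leq CN_Q^{-n}$ on $J_Q$. So $g^{(n)}$ is bounded, and it is continuous at each point of $Z$. Hence $g\in\mcC$.

In all three cases $[g]_q\leq CT^{r-q}$ for $q\in E_r$. The seminorms $[\,\cdot\,]_q$ of $t\mapsto g(Tt)$ on $[0,1]$ are therefore at most $CT^r\leq Cv_{f,r}(b)^r$, which is the upper bound for the norm.

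\smallskip
{\em Sufficiency in} (b). Put $\beta=m/r$. Let $\tau(s)=\int_0^s\rho_m^{1/m-1}$, with $\tau(s)=s$ if $m=1$. Then $v_{f,m}=\tau\circ v_f$, and $\tau$ is a homeomorphism onto $[0,\tau(\ell)]$. Its inverse is Lipschitz, since $\rho_m\leq\ell$. The closed sets $B_j=v_{f,m}(A_j)\cup\{0,\tau(\ell)\}$ satisfy $V_\beta(\id,B_j)<\infty$, and their union is $\tau(S)$. By Lemma~\ref{distlem}, $\lambda(\tau(S))=0$, and so $\lambda(S)=0$. By the same lemma, there are $\vare_j>0$ such that
\[\omega=\sum_j\vare_j\dist(\cdot,B_j)^{\beta-1}\]
is integrable on $[0,\tau(\ell)]$. Take $\sigma=\rho_m$ and $t_Q=\int_{\tau(Q)}\omega$. By~\eqref{whit}, $|\tau(Q)|$ is comparable to $|Q|^{1/m}$.

We verify~\eqref{small}. Let $z=H(x)$ with $x\in A_j$. Put $y=v_{f,m}(x)\in B_j$ and $D=\dist(y,\tau(Q))$. Then $\omega(y')\geq\vare_j|y'-y|^{\beta-1}$ for all $y'$. One neighbour of $Q$ lies between $v_f(x)$ and $Q$, so $|\tau(Q)|\leq CD$. Hence $t_Q\geq c\vare_j|Q|^{1/m}D^{\beta-1}$. Since $m(1-\beta)=\alpha\beta$, we obtain
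\[|Q|\,T_Q^{-m}\leq C(\vare_jN_Q)^{-m}D^{\alpha\beta}.\]
Now let $P$ run over the intervals of $\mcQ$ that lie between $v_f(x)$ and $Q$. Their images under $\tau$ cover the interval between $y$ and $\tau(Q)$ up to a null set. Therefore
\[\dist(z,J_Q)\geq\sum_P|J_P|\geq\sum_Pt_P\geq\vare_j\int_0^Du^{\beta-1}\,du\geq\vare_jD^\beta.\]
The last two estimates and $N_Q\to\infty$ give~\eqref{small}. By Lemma~\ref{conlem}(a) and Lemma~\ref{gluelem}, $g\in\mcC$.

\smallskip
{\em Sufficiency in} (c). Again $\lambda(S)=0$. We may assume $\ell\leq1$, so that $\rho_n\leq1$. Put $d=\dist(\cdot,S)$. For $n\geq2$ choose $0<d_n<1/n$ such that
\[\int_{\{d\leq2d_n\}}\rho_n^{\frac1n-1}\leq2^{-n},\]
and let
\[\sigma=\min\Big(\rho_1,\ \inf_{n\geq2}\max(\rho_n,d-d_n)\Big).\]
This function is $1$-Lipschitz, and it is positive on $\Omega$ because $d_n\to0$. We have $\sigma\leq\rho_n$ on $\{d\leq d_n\}$. So, for each $n$, $\sigma(s_Q)\leq\rho_n(s_Q)$ for all but finitely many $Q$.

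Fix an integer $k\geq2$. We have $\max(\rho_n,d-d_n)\geq\rho_k/2$ if $n\leq k$, and also wherever $d>2d_n$. Hence
\[\int_0^\ell\sigma^{\frac1k-1}\leq2\int_0^\ell\rho_k^{\frac1k-1}+\sum_{n>k}\int_{\{d\leq2d_n\}}\rho_n^{\frac1n-1}<\infty.\]
By~\eqref{whit}, $\sum_Q|Q|^{1/k}<\infty$ for every $k\geq2$. Choose $\vare_k>0$ so small that the numbers $t_Q=\sum_{k\geq2}\vare_k|Q|^{1/k}$ have a finite sum. For each $n\geq2$ we get $|Q|\leq(\vare_nN_Q)^{-n}T_Q^n$. By~\eqref{far}, condition~\eqref{small} holds with $m=n-1$ and $\alpha=1$. Lemma~\ref{gluelem} shows that $g$ has derivatives of all orders.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
Clearly (i) implies (ii). Let $g$ be as in (ii). If $x\in(a,b)$ and $g'(x)\neq0$, then $g$ is regular and $n$-times differentiable near $x$, so $x\notin K_g$. Hence Lemma~\ref{vbglem} applies with $m=n-1$ and $\alpha=1$, and it gives (iii). Finally, (iii) implies (i) by Theorem~\ref{allthm}(b) for $\mcC=D^n$.
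\end{proof}

\begin{proof}[Proof of Theorem~\ref{nonzthm}]
The case of a constant $f$ is trivial. Otherwise take the function $g$ constructed in the proof of Theorem~\ref{allthm}. By Lemma~\ref{conlem}(a) and Lemma~\ref{gluelem}, the zero set of $g'$ is $Z=H(K_f)$. By Lemma~\ref{conlem}(b), this set is null if $f$ is not constant on any interval. If $f$ is constant on some interval, then so is each of its parametrizations.
\end{proof}

We finish with three examples. The first shows how the criteria are evaluated.

\begin{example}
Let $\nu>0$, and define $f:[0,1]\to\mathbb C$ by $f(0)=0$ and $f(t)=t^\nu e^{i/t}$. For $n\geq2$, $f$ has an $n$-times differentiable parametrization if and only if $\nu>n-1$. It has a $C^n$ parametrization if and only if $\nu>n$.
\end{example}

\begin{proof}
For every class, $K_f=\{0,1\}$. The variation of $f$ is finite exactly when $\nu>1$. So it suffices to show, for $\nu,p>1$, that $v_{f,p}(1)<\infty$ if and only if $\nu>p$. Here the constants may depend on $\nu$.

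Put $\vp(u)=f(1/u)=u^{-\nu}e^{iu}$ for $u\geq1$. Then $|\vp'(u)|\geq u^{-\nu}$ and $|\vp^{(k)}(u)|\leq C_ku^{-\nu}$. At the point corresponding to $u$, Lemma~\ref{radlem}(a) gives $\rho_p\geq cu^{-\nu}\min(1,u-1)$. The tangent turns by more than $\pi$ on $[u,u+2\pi]$, so also $\rho_p\leq Cu^{-\nu}$. Hence $v_{f,p}(1)$ is finite if and only if $\int_2^\infty u^{-\nu/p}\,du$ is finite.
\end{proof}

For $X=\R$ the set $K_f$ does not depend on $\mcC$. By Theorem~\ref{allthm}, the classes $P^{n-1,1}$ and $D^n$ then lead to the same paths, as was proved in~\cite{D2}. Likewise, a real function with a $C^n$ parametrization for every $n$ has a $C^\infty$ one (compare~\cite{LP}). Both statements fail in the plane, so the dependence of $K_f$ on $\mcC$ is essential.

Both examples use the following remark. If $f(t)=(t,\psi(t))$ and $f\circ h$ is of class $\mcC$, then $h$ is of class $\mcC$ and $h'\neq0$ on some interval. By (F1), $\psi$ is then of class $\mcC$ on some interval.

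\begin{example}\label{exlip}
For each $n\geq2$ there is a $C^{n-1,1}$ path in $\R^2$ that has no $n$-times differentiable parametrization.
\end{example}

\begin{proof}
Take $f(t)=(t,\psi(t))$, where $\psi^{(n-1)}$ is a Lipschitz function that fails to be differentiable on a dense set.
\end{proof}

\begin{example}
There is a path in $\R^2$ that has a $C^n$ parametrization for every $n$, but no $C^\infty$ parametrization.
\end{example}

\begin{proof}
Let $(q_j)_{j\geq1}$ enumerate the rationals in $(0,1)$. For $t\in[0,1]$ put
\[\psi(t)=\sum_{j\geq1}\frac{\max(t-q_j,0)^j}{j!},\qquad f(t)=(t,\psi(t)).\]
The sum of the terms with $j>n$ is $C^n$. Hence $\psi$ is not $C^n$ near $q_n$, so it is not $C^\infty$ on any interval. On the other hand, given $n$, choose a $C^\infty$ homeomorphism $h$ of $[0,1]$ all of whose derivatives vanish at the preimages of $q_1,\dots,q_n$. Then $f\circ h$ is $C^n$.
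\end{proof}

\end{document}
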